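\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title{Semistable fibrations with trivial vertical fundamental groups and slopes close to 12}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Lu proved that in every genus $g\geq 3$ the slopes of fibrations with trivial vertical fundamental groups have supremum $12$.
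We give a short proof of this theorem using general curve sections of the moduli space of stable curves.
The fibrations obtained in this way are moreover semistable.
\end{abstract}

\section{Introduction}

All varieties are defined over $\mathbb{C}$.
The geography of surfaces asks which numerical invariants occur, and how the answer depends on the topology of the surface.
For example, a minimal surface $X$ of general type satisfies $K_X^2\leq 9\chi(\CO_X)$, and equality forces $\pi_1(X)$ to be infinite.
Roulleau and Urz\'ua \cite{RU15} showed that the constant $9$ nevertheless cannot be lowered for simply connected surfaces.

This note concerns the corresponding statement for fibrations.
A \emph{fibration} $f\colon X\to B$ is a surjective morphism with connected fibers from a smooth projective surface to a smooth projective curve.
We always take it to be relatively minimal, with general fiber $F$ of genus $g\geq2$.
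Its relative invariants are
\[
K_f^2=K_{X/B}^2,\qquad \chi_f=\deg f_*\omega_{X/B},\qquad e_f=12\chi_f-K_f^2 .
\]
Unless $f$ is locally trivial, $\chi_f$ is positive, and the \emph{slope} $\lambda_f=K_f^2/\chi_f$ lies in $[4(g-1)/g,\,12]$.
The lower bound is due to Xiao \cite{Xi87} and Cornalba--Harris \cite{CH88}.
The value $12$ characterizes Kodaira fibrations.

Following Xiao \cite{Xi91}, the \emph{vertical fundamental group} $\CV_f$ is the image of $\pi_1(F)\to\pi_1(X)$.
Any smooth fiber may be used as $F$.
For a Kodaira fibration this homomorphism is injective, so $\CV_f=\{1\}$ implies $\lambda_f<12$.
Liu and Lu \cite[Theorem 1.1]{LL24} proved that no better bound holds.
We reprove their theorem, with the additional conclusion that the fibrations are semistable.

\begin{theorem}\label{thm1}
Let $g\geq3$. There are semistable fibrations $f_n\colon X_n\to B_n$ $(n\geq1)$ of genus $g$, all with $\CV_{f_n}=\{1\}$, whose slopes $\lambda_{f_n}$ converge to $12$.
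\end{theorem}

The proof in \cite{LL24} manufactures a simply connected fiber.
It starts from a complete curve in special position with respect to the hyperelliptic locus, and uses level structures and the ramification of the Torelli map to obtain a Kodaira fibration with an involution.
It then resolves the quotient, and follows the singular fibers and their Chern numbers through a sequence of cyclic base changes.

Here we take a \emph{general} curve section of $\Mb_g$ for a polarization close to the Hodge class.
The slope is then a ratio of two intersection numbers.
The group $\CV_f$ is killed by a single vanishing cycle, because the monodromy moves that cycle to every non-separating curve on the fiber.
No special curve, fiber or base change has to be constructed.

Varying the polarization also gives exact values of the slope.

\begin{theorem}\label{thm2}
Let $g\geq3$. Every rational number $r$ with $12-\frac{60}{g+4}<r<12$ is the slope of a semistable fibration $f$ of genus $g$ with $\CV_f=\{1\}$.
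\end{theorem}

This interval overlaps the one covered by known hyperelliptic examples.
We thus obtain the following statement, which Liu and Lu proved for $g=3$ and conjectured for $g>3$ \cite[Theorem 1.2 and Remark 3.2]{LL24}.

\begin{corollary}\label{cor}
Let $g\geq3$. Every rational number in $[4(g-1)/g,\,12)$ is the slope of a fibration $f$ of genus $g$ with $\CV_f=\{1\}$.
\end{corollary}

\begin{remark}
(1). The tools used for Theorem \ref{thm1} are classical.
The contraction of the boundary of $\Mb_g$ by the Torelli map is the usual source of complete curves in $\CM_g$, and it is also the starting point of \cite{LL24}.
The Lefschetz theorem is the usual way to see that linear sections of moduli spaces have large monodromy; see \cite{Ha10} or the proof of \cite[Lemma 7.2]{AFRS23}.
Killing loops by vanishing cycles is standard for Lefschetz fibrations; see for instance \cite{ABKP00}.
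Our contribution is to apply these tools to curves which meet the boundary, but do so rarely in comparison with their degree.

(2). Theorem \ref{thm2} uses in addition a computation of Pandharipande \cite{Pa12}, who studied ratios of the same kind in order to bound slopes of effective divisors.
Neither theorem depends on a result of \cite{LL24}.
\end{remark}

\section{Preliminaries}

From now on $g\geq3$ and $N=3g-3$.
For the standard facts on moduli of curves and Teichm\"uller space recalled below, see \cite{ACG11}.

\subsection{Moduli spaces and the Torelli map}

The coarse moduli space $\Mb_g$ of stable curves is an irreducible projective variety of dimension $N$.
Its boundary is the union of irreducible divisors $\Delta_0,\dots,\Delta_{[g/2]}$, where $\Delta_0$ parametrizes the curves with a non-separating node.
The Hodge class $\lambda$ and the boundary class $\delta=\sum\delta_i$ are $\mQ$-Cartier, and $\delta_i$ is a positive multiple of $[\Delta_i]$.

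Sending a stable curve to the Jacobian of its normalization defines a morphism
\[
j\colon \Mb_g\longrightarrow \overline{\CA}_g^{\,S}
\]
to the Satake compactification of the moduli space of principally polarized abelian varieties.
Some positive multiple $L=k\lambda$ is the pullback under $j$ of a very ample divisor; see \cite{Na73} and \cite[Chapter V, \S2]{FC90}.
In particular $L$ is base point free.
By Torelli's theorem, $j$ is injective on $\CM_g$.

\begin{lemma}\label{lem-int}
We have $\lambda^N>0$ and $\delta\cdot\lambda^{N-1}=0$.
\end{lemma}

\begin{proof}
The first assertion holds because $j$ is generically finite onto its image.
The normalization of a general member of $\Delta_i$ depends on $3g-5$ moduli if $i=1$, and on $3g-6$ moduli otherwise; here we use $g\geq3$.
Hence $\dim j(\Delta_i)\leq N-2$, and $\Delta_i\cdot L^{N-1}=0$ by the projection formula.
\end{proof}

Let $U\subseteq\CM_g$ be the locus of curves without non-trivial automorphisms.
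As $g\geq3$, it is a non-empty smooth Zariski open subset, and it carries a universal family.
Let $\Mod_g$ be the mapping class group of a fiber.

\begin{lemma}\label{lem-mon}
The monodromy $\pi_1(U)\to\Mod_g$ of the universal family is surjective.
\end{lemma}

\begin{proof}
Write $\CM_g=\CT_g/\Mod_g$, where the Teichm\"uller space $\CT_g$ is a connected complex manifold.
The inverse image $\widetilde U\subseteq\CT_g$ of $U$ is the complement of a proper closed analytic subset, so it is connected.
Since $\widetilde U\to U$ is the principal $\Mod_g$-bundle of markings of the fibers, this means that the monodromy is surjective.
\end{proof}

\subsection{Modular invariants}

A fibration $f\colon X\to B$ is \emph{semistable} if its fibers are reduced with at most nodes as singularities.
In this case its moduli map $J\colon B\to\Mb_g$ satisfies $\chi_f=\deg J^*\lambda$ and $e_f=\deg J^*\delta$.
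If $J$ is non-constant, then so is $j\circ J$. Hence $\chi_f>0$ and
\begin{equation}\label{eq-slope}
\lambda_f=12-\frac{\deg J^*\delta}{\deg J^*\lambda}.
\end{equation}

\subsection{The fundamental group}

We use the theorems of Bertini and Lefschetz in the following form; see \cite[Theorem 1.1]{FL81}.

\begin{lemma}\label{lem-lef}
Let $W\subseteq\mP^m$ be a smooth irreducible locally closed subvariety, and let $\Lambda$ be a general linear subspace of codimension less than $\dim W$.
Then $W\cap\Lambda$ is smooth and irreducible, and $\pi_1(W\cap\Lambda)\to\pi_1(W)$ is surjective.
\end{lemma}

The next lemma is our criterion for the triviality of $\CV_f$.

\begin{lemma}\label{lem-key}
Let $C$ be a smooth irreducible projective curve, and let $\varphi\colon C\to\Mb_g$ be a morphism such that
\begin{enumerate}
\item[\rm(i)] $C^\circ=\varphi^{-1}(U)$ is non-empty and $\pi_1(C^\circ)\to\pi_1(U)$ is surjective;
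\item[\rm(ii)] $\varphi(C)$ meets $\Delta_0$.
\end{enumerate}
Then there is a semistable fibration $f\colon X\to B$ of genus $g$ with
\[
\CV_f=\{1\}\qquad\text{and}\qquad \lambda_f=12-\frac{\deg\varphi^*\delta}{\deg\varphi^*\lambda}.
\]
\end{lemma}

\begin{proof}
Let $Y\to C^\circ$ be the pullback of the universal family.
By semistable reduction \cite[III, \S10]{BHPV04}, there is a finite cover $\pi\colon B\to C$ such that $Y\times_CB$ extends to a semistable fibration $f\colon X\to B$.
Any further cover has the same property, so we may take $\pi$ to be Galois, with group $G$.
The moduli map of $f$ is the non-constant map $\varphi\circ\pi$, and \eqref{eq-slope} gives the slope.

By the uniqueness of the relatively minimal model \cite[III, \S8]{BHPV04}, the action of $G$ on $Y\times_CB$ extends to an action on $X$.
Remove the branch points of $\pi$ from $C^\circ$, and shrink $Y$ accordingly.
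The map $\pi_1(C^\circ)\to\pi_1(U)$ remains surjective, and now
\[
q\colon Y\times_CB\longrightarrow Y
\]
is an unramified Galois covering with group $G$ which maps fibers isomorphically to fibers.

By (ii), some fiber of $f$ has a non-separating node.
In a coordinate ball of $X$ around this node, $f$ is given by $(x,y)\mapsto xy$.
For small $t\neq0$, the vanishing cycle
\[
\gamma=\{xy=t,\ |x|=|y|\}
\]
is a non-separating simple closed curve on the smooth fiber $F=f^{-1}(t)\subseteq Y\times_CB$.
It lies in the ball, so it is null-homotopic in $X$.

Let $\gamma'$ be any non-separating simple closed curve on $F$.
Some orientation-preserving diffeomorphism of $F$ takes $\gamma$ to $\gamma'$ \cite[\S1.3]{FM12}.
By (i) and Lemma \ref{lem-mon}, its isotopy class is the monodromy of $Y$ along a loop in $C^\circ$.
Transport along this loop gives a free homotopy in $Y$ from $q(\gamma)$ to $q(\gamma')$, for a suitable orientation of $\gamma'$.
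Lift the homotopy through $q$, starting at $\gamma$.
It ends at a lift of $q(\gamma')$, that is, at $\sigma(\gamma')$ for some $\sigma\in G$.
Thus $\sigma(\gamma')$ is null-homotopic in $X$. So is $\gamma'$, because $\sigma$ is an automorphism of $X$.

The $2g$ standard generators of $\pi_1(F)$ are represented by non-separating simple closed curves.
Therefore $\CV_f=\{1\}$.
\end{proof}

\section{The construction}

It remains to choose curves to which Lemma \ref{lem-key} applies.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a very ample divisor $H$ on $\Mb_g$.
Since $L=k\lambda$ is base point free, $H+nL$ is very ample for every $n\geq1$.
Embed $\Mb_g$ by this divisor, and intersect it with a general linear subspace $\Lambda$ of codimension $N-1$.

Every component of $\Mb_g\cap\Lambda$ has positive dimension, and $\Lambda$ meets $\Mb_g\setminus U$ in a finite set.
So $\Mb_g\cap\Lambda$ is the closure of $U\cap\Lambda$.
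By Lemma \ref{lem-lef}, the latter is a smooth irreducible curve whose fundamental group surjects onto $\pi_1(U)$.
Moreover $\Lambda$ meets $\Delta_0$, because $\Delta_0$ is projective of dimension $N-1$.
Hence Lemma \ref{lem-key} applies to the normalization of $\Mb_g\cap\Lambda$.
It gives a semistable fibration $f_n$ of genus $g$ with $\CV_{f_n}=\{1\}$ and
\begin{equation}\label{eq-ratio}
12-\lambda_{f_n}=\frac{\delta\cdot(H+nk\lambda)^{N-1}}{\lambda\cdot(H+nk\lambda)^{N-1}}.
\end{equation}
By Lemma \ref{lem-int}, the numerator is a polynomial in $n$ of degree at most $N-2$, while the denominator has degree exactly $N-1$.
Thus $\lambda_{f_n}\to12$.
\end{proof}

To reach the interval in Theorem \ref{thm2}, we cut curves out of $\Mb_{g,1}$ instead.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $p\colon\Mb_{g,1}\to\Mb_g$ be the forgetful map, and let $\psi$ be the cotangent class at the marked point.
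The class $\psi$ is nef, and by \cite[\S3]{Pa12},
\begin{equation}\label{eq-pan}
p^*\lambda\cdot\psi^N>0,\qquad \frac{p^*\delta_0\cdot\psi^N}{p^*\lambda\cdot\psi^N}=\frac{60}{g+4}.
\end{equation}
For nef $\mQ$-divisors $D_1,\dots,D_N$ on $\Mb_{g,1}$, put
\[
s(D_1,\dots,D_N)=\frac{p^*\delta\cdot D_1\cdots D_N}{p^*\lambda\cdot D_1\cdots D_N}
\]
whenever the denominator is positive.
This is the case if all the $D_i$ are ample, since $p^*L$ is the class of a non-zero effective divisor.
Let $S\subseteq\mQ$ be the set of values of $s$ on tuples of ample $\mQ$-divisors.

First, for each $s_0\in S$, the number $12-s_0$ is the slope of a fibration of the required kind.
Indeed, rescaling the $D_i$ does not change $s$, so we may assume that they are very ample.
Cut $\Mb_{g,1}$ successively by general members of the systems $|D_i|$, applying Lemma \ref{lem-lef} each time to the part lying over $U$.
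As before, the result meets $p^{-1}(\Delta_0)$, and it is the closure of a smooth irreducible curve in $p^{-1}(U)$ whose fundamental group surjects onto $\pi_1(p^{-1}(U))$.
The last group surjects onto $\pi_1(U)$, since $p^{-1}(U)\to U$ is a fiber bundle with connected fibers.
So Lemma \ref{lem-key} applies to the normalization of this curve, mapped to $\Mb_g$ by $p$.

Next, $S$ contains every rational number lying between two of its elements.
One can pass from any ample tuple to any other by changing one entry at a time, so it suffices to treat a single change, from $D_i$ to $D_i'$.
Along the segment $(1-t)D_i+tD_i'$, $0\leq t\leq1$, the function $s$ has the form $(a+bt)/(c+dt)$, with rational coefficients and positive denominator.
It therefore takes each intermediate rational value at a rational $t$.

Finally, nef classes are limits of ample classes, so the values of $s$ on nef tuples lie in the closure of $S$.
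As $\delta-\delta_0$ is effective, \eqref{eq-pan} gives $s(\psi,\dots,\psi)\geq 60/(g+4)$.
On the other hand, by the projection formula,
\[
s\big(\psi,\,p^*(H+nL),\dots,p^*(H+nL)\big)
\]
equals the ratio in \eqref{eq-ratio}, which tends to $0$.
Hence $S$ contains all rational numbers in $\big(0,\,60/(g+4)\big)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every rational number $r$ with
\[
\frac{4(g-1)}{g}<r<12-\frac{8g+4}{g^2-1}
\]
is the slope of a hyperelliptic fibration of genus $g$ with trivial vertical fundamental group.
This follows from the earlier examples recalled in \cite[Remark 2.5]{LL24}.
Since $\frac{8g+4}{g^2-1}<\frac{60}{g+4}$, Theorem \ref{thm2} leaves only $r=4(g-1)/g$.

For this value, let $X$ be the double cover of $\mP^1\times\mP^1$ branched along a smooth curve of bidegree $(2g+2,2)$.
One projection has rational general fiber, so $X$ is rational and hence simply connected.
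The other is a fibration $f$ of genus $g$, whose relative canonical class is the pullback of the ample class of bidegree $(g-1,1)$.
Thus $K_f^2=4(g-1)$ and $\chi_f=\chi(\CO_X)+g-1=g$.
\end{proof}

\end{document}
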